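\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Verbal parabolicity is not preserved by finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a non-trivial finite group. We construct a finitely generated group $G$ in which every proper word has infinite width, and an action of $H$ on $G$ such that some proper word has finite width in $G\rtimes H$. This answers a question of Myasnikov and Nikolaev. For extensions whose verbal quotient is polycyclic-by-finite, we determine exactly which words must keep infinite width. As a consequence of the construction, a finitely generated group can have infinite width for all proper words and still have non-trivial positive theory.
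\end{abstract}

\maketitle

\section{Introduction}

We prove that a finite extension of a finitely generated verbally parabolic group need not be verbally parabolic, and we describe the words that can lose their infinite width in such an extension. This settles the first of the problems posed by Myasnikov and Nikolaev in \cite{MN}.

Let $w=w(x_1,\dots,x_k)$ be an element of a free group. We write $w[G]$ for the set of values of $w$ in a group $G$, and $w(G)$ for the subgroup they generate. The \emph{width} of $w$ in $G$ is the least $l$ such that each element of $w(G)$ is a product of at most $l$ values of $w$ or their inverses; it is infinite if there is no such $l$. A word is \emph{proper} unless it is trivial or is surjective on every group. A group is \emph{verbally elliptic} if all words have finite width in it, and \emph{verbally parabolic} if all proper words have infinite width.

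Polycyclic-by-finite groups are verbally elliptic by a theorem of Roman'kov \cite{Rom}, and so are the groups $SL_n(\Z)$, $n\ge3$, see \cite{AM}. Bounds on width in finite groups underlie the work of Nikolov and Segal \cite{NS} on profinite groups. The book \cite{Segal} is the standard account of this side of the subject.

The other side begins with Rhemtulla \cite{Rhe}, who showed by counting ``gaps'' in normal forms that non-trivial free products, apart from the infinite dihedral group, are verbally parabolic. Myasnikov and Nikolaev \cite{MN} carried the count over to non-elementary hyperbolic groups, and Bestvina, Bromberg and Fujiwara \cite{BBF} to acylindrically hyperbolic groups. Later results prove more, namely that the group has \emph{trivial positive theory}: each first-order sentence without negations that holds in it also holds in non-abelian free groups. This was done for many groups acting on trees by Casals-Ruiz, Garreta and de la Nuez Gonz\'alez \cite{CGN}, for acylindrically hyperbolic groups by Andr\'e and Fruchter \cite{AF}, and for certain simple groups by Coulon, Fournier-Facio, Ho and Harrison-Trainor \cite{CFHH}. The first finitely generated simple groups of infinite commutator width were found by Muranov \cite{Mur}.

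Problem~1 of \cite{MN} asks whether verbal parabolicity passes to finite extensions. It was known that a finite extension can turn finite commutator width into infinite width \cite[Exercise 3.2.2]{Segal}. The problem concerns the opposite change.

We show that the answer is negative for every non-trivial finite quotient $H$, already for finitely generated groups. For instance, there is such a verbally parabolic group of index two in a group where $x^3$ has finite width. The extension can be given finite commutator width if and only if $|H|$ is not a prime power. On the other hand, it is never verbally elliptic. These facts follow from a criterion in terms of the Fox derivatives of $w$ on the simple modules of $H$ (Theorems \ref{main} and \ref{criterion}).

Our groups also have non-trivial positive theory. So verbal parabolicity is strictly weaker than triviality of the positive theory among finitely generated groups; as far as we know, the question of comparing the two goes back to \cite{CGN}. Moreover, all stable verbal lengths in the sense of \cite{CZ} vanish on these groups.

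The idea is to move Rhemtulla's count into the centre of the group, where $H$ can cancel it. We use a tree in which gaps of every size occur densely along every segment. The total count along a segment then makes no sense, but its failure to be additive does, and it defines a central extension.

Several ingredients are borrowed. The full automorphism group of our tree is the kaleidoscopic group of Duchesne, Monod and Wesolek \cite{DMW} with local action $\Z$. Cocycles supported at medians in dendrites appear in \cite{DM,DMW}. The commutator arguments of Section~\ref{sec:group} go back to Anderson \cite{And} and to Burago, Ivanov and Polterovich \cite{BIP}; see also \cite{GG}. The use of sparse supports to obtain finite generation is due to B.~H.~Neumann and H.~Neumann \cite{NN}.

Two questions are left open by our results.

\begin{problem}
Is there a finitely presented verbally parabolic group with a finite extension that is not verbally parabolic?
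\end{problem}

\begin{problem}
Does Theorem~\ref{criterion} hold without the assumption on $\widehat G/w(\widehat G)$?
\end{problem}

This paper also falls short of the two older problems of the subject, on which our method says nothing: whether finitely generated soluble groups have finite commutator width (see \cite{Rhe2}), and whether every word is concise in residually finite groups (see \cite{Segal}).

\section{Preliminaries}

\subsection{Verbal sets and subgroups}
We put $[x,y]=xyx^{-1}y^{-1}$. By $w[G]^l$ we denote the set of products of at most $l$ elements of $w[G]\cup w[G]^{-1}$. Let $e(w)\ge0$ be the greatest common divisor of the exponent sums of the variables in $w$. A non-trivial word is proper exactly when $e(w)\ne1$. Two facts are used repeatedly.
\begin{itemize}
\item[(W1)] If $N$ is a normal subgroup of $G$ contained in $w[G]^a$, and $w$ has width $b$ in $G/N$, then $w$ has width at most $a+b$ in $G$. This is immediate from the definitions.
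\item[(W2)] Every word has finite width in every polycyclic-by-finite group \cite{Rom,Segal}.
\end{itemize}

Let $\partial_iw$ be the Fox derivatives of $w$. For a tuple $\mathbf h=(h_1,\dots,h_k)$ in a group $H$, let $\partial_iw(\mathbf h)$ be their images in $\Z H$. If $V$ is an abelian normal subgroup of some group, $v_i\in V$, and $\mathbf h$ is a tuple in that group, then
\begin{equation}\label{fox}
w(v_1h_1,\dots,v_kh_k)=\Big(\sum_i\partial_iw(\mathbf h)\,v_i\Big)\cdot w(\mathbf h).
\end{equation}
We say that $w$ is \emph{active} on an $H$-module $V$ if $\partial_iw(\mathbf h)V\ne0$ for some $i$ and some $\mathbf h\in H^k$. For example, $w$ is active on the trivial module $\F_p$ if and only if $p$ does not divide $e(w)$.

Our main results are as follows.

\begin{theorem}\label{main}
Let $H$ be a finite group, and for each prime $p$ let $V_p$ be a simple $\F_pH$-module. There is a finitely generated group $G$ with an action of $H$ such that
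\begin{enumerate}
\item $G$ is verbally parabolic;
\item $G/w(G)$ is nilpotent for every non-trivial word $w$;
\item $G$ has a central torsion subgroup $Z$ with $G/Z$ verbally elliptic;
\item a non-trivial word has finite width in $G\rtimes H$ if and only if it is active on every $V_p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{criterion}
For a finite group $H$ and a non-trivial word $w$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a prime $p$ such that $w$ is active on no simple $\F_pH$-module.
\item[(b)] Whenever $G$ is a finitely generated verbally parabolic normal subgroup of a group $\widehat G$, with $\widehat G/G\cong H$ and $\widehat G/w(\widehat G)$ polycyclic-by-finite, $w$ has infinite width in $\widehat G$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:ext}
Let $H$ be a finite group, and consider all extensions by $H$ of finitely generated verbally parabolic groups.
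\begin{enumerate}
\item If $H\ne1$, one of them is not verbally parabolic. If $|H|=2$, there is one in which a non-trivial word $w$ has finite width exactly when $e(w)$ is odd.
\item One of them has finite commutator width if and only if $H$ is not a $p$-group for any prime $p$.
\item None of them is verbally elliptic.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:pos}
There is a finitely generated verbally parabolic group that has non-trivial positive theory and on which the stable $w$-length vanishes for every word $w$.
\end{cor}

\subsection{Trees with turns}
A \emph{labelled tree} is a simplicial tree in which every edge has an integer label at each of its ends, the labels at any one vertex being distinct. For vertices $v\ne x$ let $\lambda_v(x)$ be the label at $v$ of the first edge of the path from $v$ to $x$.

Start from a line with vertices $o_n$, $n\in\Z$, where $\lambda_{o_n}(o_{n-1})=0$ and $\lambda_{o_n}(o_{n+1})=1$. Let $t$ be the shift $o_n\mapsto o_{n+1}$. We enlarge this tree by two operations, each performed simultaneously along a $\langle t\rangle$-orbit:
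\begin{itemize}
\item attach a leaf at a vertex, using a label not yet present there;
\item subdivide an edge, giving the new vertex any two distinct labels.
\end{itemize}
Neither operation changes $\lambda_v(x)$ for old vertices $v,x$. After a suitable countable sequence of operations, the union $T$ of the vertex sets satisfies:
\begin{itemize}
\item[(T1)] every map $\lambda_v\colon T\setminus\{v\}\to\Z$ is onto;
\item[(T2)] for all $x\ne y$ and $n\ne0$ there is $v\notin\{x,y\}$ with $\lambda_v(y)-\lambda_v(x)=n$.
\end{itemize}

For $v\notin\{x,y\}$ we call
\[
\tau_v(x,y)=\lambda_v(y)-\lambda_v(x)
\]
the \emph{turn} at $v$. It is non-zero exactly when $v$ lies strictly between $x$ and $y$. Every finite subset of $T$ lies in one of the simplicial trees, so segments $[x,y]$, medians and convex sets in $T$ have their usual properties. In particular, $\lambda_v$ is constant on any convex set that does not contain $v$.

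Let $K$ be the group of permutations of $T$ that preserve all turns. It preserves segments and medians, and it contains $t$. The next lemma is a standard back-and-forth statement (compare \cite{DMW}); a proof is included in the Appendix.

\begin{lemma}\label{homog}
Every turn-preserving bijection between finite median-closed subsets of $T$ extends to an element of $K$. In particular, $K$ is $2$-transitive on $T$.
\end{lemma}

For $v\ne x$, the set $B(v,x)=\{y\ne v\mid\lambda_v(y)=\lambda_v(x)\}$ is called a \emph{branch} with \emph{base} $v$. A branch and its complement are both convex, and
\begin{equation}\label{branch}
\begin{gathered}
T\setminus B(v,x)\subseteq B(x,v),\\
\text{every branch at $x$ other than $B(x,v)$ lies in $B(v,x)$.}
\end{gathered}
\end{equation}
Hence two branches that meet contain a common branch. Also, a set lies in some branch if and only if it is disjoint from some branch. For branches $V,X$ we write $V\Subset X$ if $V\subseteq X$ and the base of $V$ lies in $X$.

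Let $K(V)$ be the group of elements of $K$ that fix $T\setminus V$ pointwise. An element is \emph{small} if it lies in $K(V)$ for some branch $V$, or equivalently if it fixes some branch pointwise.

\begin{lemma}\label{glue}
Let $V_i$ be pairwise disjoint branches, and let $g_i\in K$ satisfy $g_iV_i=V_i$. The permutation $g$ that equals $g_i$ on each $V_i$ and is the identity elsewhere belongs to $K$.
\end{lemma}
\begin{proof}
If $v$ lies in no $V_i$, then $\lambda_v$ is constant on each $V_i$, so $g$ preserves $\lambda_v$. If $v\in V_i$, then $\lambda_{gv}$ is constant on $T\setminus V_i$, and so $\lambda_{gv}(gx)=\lambda_{g_iv}(g_ix)$ for all $x\ne v$. In both cases the turns at $v$ are preserved.
\end{proof}

We fix two families of branches. Let $W_n=B(o_n,o_{n+1})$, and let $U_n$ be the branch at $o_n$ with label $2$. Then $tW_n=W_{n+1}\Subset W_n$ and $tU_n=U_{n+1}$. The branch $U_m$ lies in $W_n$ for $m>n$, and is disjoint from $W_n$ for $m\le n$. Finally, $\bigcap_nW_n=\emptyset$, since every vertex projects to some segment $[o_m,o_{m+1}]$ of the line.

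\section{A finitely generated group of automorphisms}\label{sec:group}

In this section we find a finitely generated verbally elliptic subgroup $S$ of $K$ that is $2$-transitive on $T$.

\begin{lemma}\label{local}
Let $g\in K$, and let $V,X,W$ be branches with $V\Subset X$ and $X\cup gX\subseteq W$. Then some $d\in K(W)$ agrees with $g$ on $V$.
\end{lemma}
\begin{proof}
Let $V=B(v,x)$, and let $o$ be the base of $W$. Both $o$ and $g^{-1}o$ lie outside $X$, while $v\in X$. Therefore
\[
\tau_{gv}(o,gx)=\tau_v(g^{-1}o,x)=\tau_v(o,x)\ne0.
\]
By Lemma~\ref{homog}, some $d_0\in K$ sends $(o,v,x)$ to $(o,gv,gx)$. It preserves $W$, so by Lemma~\ref{glue} we may take $d_0\in K(W)$. The element $d_0^{-1}g$ fixes $v$ and $x$, and hence preserves $V$. Let $r\in K(V)$ agree with it on $V$, and put $d=d_0r$.
\end{proof}

\begin{lemma}\label{frag}
\textup{(a)} Every element of $K$ is a product of two small elements.

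\textup{(b)} Every element of $K(U_2)$ is a commutator of two elements of $K(W_0)$.
\end{lemma}
\begin{proof}
(a) Let $g\in K$. Take a vertex $v$ and a branch $X$ at $v$ not containing $g^{-1}v$. If $gv=v$, then $gX$ is a branch at $v$. Otherwise $gX\subseteq B(v,gv)$ by \eqref{branch}. Either way $X\cup gX$ misses a branch at $v$, so it lies in a branch $W$. Choose $V\Subset X$, and take $d$ from Lemma~\ref{local}. Both $d$ and $d^{-1}g$ are small.

(b) By Lemma~\ref{local}, some $d\in K(W_0)$ agrees with $t$ on $W_1$. Given $g\in K(U_2)$, glue the elements $t^ngt^{-n}$, $n\ge0$, into an element $u\in K(W_1)$. Then $[u,d]=[u,t]=g$.
\end{proof}

There are only countably many vertices and branches. By adjoining witnesses in countably many steps, we obtain a countable subgroup $L\le K$ that contains $t$, is $2$-transitive on $T$, and satisfies Lemmas \ref{local} and \ref{frag} with $L$ in place of $K$. We write $L(V)=L\cap K(V)$. Note that $L$ is transitive on branches.

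Enumerate $L(U_0)$ as $k_2,k_3,\dots$. Let $f\in K$ be obtained by gluing the elements $t^{2^n}k_nt^{-2^n}\in L(U_{2^n})$, $n\ge2$. Define
\[
S=\langle L,f\rangle .
\]

\begin{lemma}\label{fg}
The group $S$ is finitely generated.
\end{lemma}
\begin{proof}
We first show that $L$ is generated by $L(X_1)$ and $L(X_2)$, where $X_1=B(o_0,o_1)$ and $X_2=B(o_2,o_1)$. Put $Y_1=B(o_1,o_2)$ and $Y_2=B(o_1,o_0)$. By \eqref{branch}, $Y_i\Subset X_i$ and $T\setminus Y_i\subseteq X_{3-i}$. In particular $X_1\cup X_2=T$.

By Lemma~\ref{frag}(a) it is enough to consider $g\in L$ fixing a branch $X$ pointwise. Shrinking $X$, we may assume $X\subseteq X_i$ for some $i$. Choose $c\in L$ with $cX=X_i$. Lemma~\ref{local} gives $d\in L(X_i)$ that agrees with $c$ on $c^{-1}Y_i\Subset X$. Then $dgd^{-1}$ fixes $Y_i$ pointwise, so it lies in $L(X_{3-i})$. This proves the claim.

Next, $t^{-2^i}ft^{2^i}$ is supported on the branches $U_{2^n-2^i}$ and acts on $U_0$ as $k_i$. For $i\ne j$, the equation $2^n-2^i=2^m-2^j$ forces $n=i$ and $m=j$. Hence
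\[
[t^{-2^i}ft^{2^i},\,t^{-2^j}ft^{2^j}]=[k_i,k_j],
\]
and $\langle t,f\rangle$ contains the derived subgroup of $L(U_0)$. By Lemma~\ref{frag}(b) and transitivity on branches, this derived subgroup contains $L(U)$ for some branch $U$. If $a_1,a_2\in L$ satisfy $a_iU=X_i$, then $S=\langle t,f,a_1,a_2\rangle$.
\end{proof}

Let $N$ be the normal closure of $L$ in $S$, and put $P=\langle L(W_0),f\rangle\le K(W_0)$.

\begin{lemma}\label{normal}
$N\subseteq L\,P'\,L$.
\end{lemma}
\begin{proof}
For $n\ge2$ let $f_n$ agree with $f$ on $\bigcup_{m\ge n}U_{2^m}$ and be the identity elsewhere. Put $C_n=W_{2^n-2}\subseteq W_0$. The element $f_n$ is supported in $W_{2^n-1}\Subset C_n$. Moreover $f=\kappa_nf_n$, where $\kappa_n\in L(W_0)$ commutes with $f_n$ and fixes $C_n$ pointwise.

We claim that any word $g$ in $f^{\pm1}$ and elements of $L$ can be rewritten in $S$ as
\begin{equation}\label{tails}
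g=k\prod_{j}c_jf_{n_j}^{\varepsilon_j}c_j^{-1},\qquad k,c_j\in L,\quad\varepsilon_j=\pm1,
\end{equation}
where $\sum\varepsilon_j$ is the exponent sum of $f$ in $g$, and all the sets $c_jC_{n_j}$ are disjoint from one branch $Y$.

Argue by induction on the length of the word. Multiplying $g$ on the right by $c\in L$ replaces $k,c_j,Y$ by $kc,\,c^{-1}c_j,\,c^{-1}Y$. To multiply by $f^{\varepsilon}$, pick $y\in Y$ and $n$ with $y\notin C_n$. All but at most two of the branches at $y$ lie in $Y$ and miss $C_n$; let $Y'$ be one of them. Multiply first by $\kappa_n^{\varepsilon}$ and then by $f_n^\varepsilon$. The result has the form \eqref{tails}, with the branch $\kappa_n^{-\varepsilon}Y'$. This proves the claim.

Now let $g\in N$. We may assume $\sum\varepsilon_j=0$ in \eqref{tails}. The sets $c_jC_{n_j}$ lie in a common branch, which some $c\in L$ maps onto $W_0$. By Lemma~\ref{local}, there are $d_j\in L(W_0)$ agreeing with $cc_j$ on the support of $f_{n_j}$. Thus
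\[
g=kc^{-1}\Big(\prod_jd_jf_{n_j}^{\varepsilon_j}d_j^{-1}\Big)c .
\]
Since $f_n=\kappa_n^{-1}f$ and $\sum\varepsilon_j=0$, the product in brackets lies in $L(W_0)P'$.
\end{proof}

An element of $K$ that fixes a vertex $v$ shifts the function $\lambda_v$ by a constant. By $2$-transitivity there are $\sigma,\rho\in L$ such that $\sigma$ fixes $o_0$ and adds $1$ to $\lambda_{o_0}$, while $\rho$ fixes $o_1$ and adds $1$ to $\lambda_{o_1}$. Put $D=B(o_0,o_1)=W_0$ and $D'=B(o_1,o_0)$. For $n\ne0$,
\begin{equation}\label{ping}
\rho^nD'\subseteq T\setminus D'\subseteq D,\qquad \sigma^nD\subseteq T\setminus D\subseteq D'.
\end{equation}
The sets $T\setminus D$ and $T\setminus D'$ are disjoint, so by the ping-pong lemma $\rho$ and $\sigma$ generate a free group of rank two.

\begin{prop}\label{elliptic}
The group $S/S'$ is cyclic, $L\le S'$, and $S'\subseteq w[S]^{36}$ for every non-trivial word $w$.
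\end{prop}
\begin{proof}
By Lemma~\ref{frag}, each element of $L$ is a product of two commutators of elements of $L$, the two entries of each commutator being supported in a common branch. So $N\le S'$. As $S/N$ is generated by $f$, we get $N=S'$.

Since $S$ contains a non-abelian free group, $w$ has a value $s\ne1$ in $S$. Let $v$ be a vertex moved by $s$, and let $V$ be a branch at $v$ containing neither $sv$ nor $s^{-1}v$. Then $sV\subseteq B(v,sv)$ is disjoint from $V$. If $a,b\in S$ are supported in $V$, then $[a,b]=[[a,s],b]$, a product of four conjugates of $s^{\pm1}$. By transitivity on branches, $[a,b]\in w[S]^4$ whenever $a,b\in S$ are supported in a common branch. In particular $L\subseteq w[S]^8$.

Let $g=[a_m,b_m]\cdots[a_1,b_1]\in P'$, with $a_i,b_i\in P$. The branches $\sigma^iW_0$ are pairwise disjoint. Put
\[
a=\prod_{i=1}^m\sigma^ia_i\sigma^{-i},\qquad b=\prod_{i=1}^m\sigma^ib_i\sigma^{-i},\qquad z=\prod_{i=0}^{m}\sigma^iz_i\sigma^{-i},
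\]
where $z_i=[a_i,b_i]\cdots[a_1,b_1]\,g^{-1}$. Note that $z_0=g^{-1}$ and $z_m=1$. Comparing the actions on each $\sigma^iW_0$, we get $[z,\sigma]=g^{-1}[a,b]$.

The elements $a$ and $b$ fix $\sigma^{-1}W_0$ pointwise, so they are supported in a common branch and $[a,b]\in w[S]^4$. Since $\sigma\in L$, we have $[z,\sigma]\in w[S]^{16}$. Hence $P'\subseteq w[S]^{20}$, and Lemma~\ref{normal} gives $N\subseteq w[S]^{36}$.
\end{proof}

\section{Counting turns}

Let $H$ and the modules $V_p$ be as in Theorem~\ref{main}. Form the $H$-module
\[
M=\bigoplus_{n\ge1}M_n,
\]
where each $M_n$ is a copy of some $V_p$ and each prime occurs infinitely often. For $a\in M$, let $\|a\|$ be the number of non-zero components of $a$. This function is subadditive and $H$-invariant. Choose non-zero elements $b(n)\in M_n$ for $n\geq1$, and put $b(0)=0$ and $b(-n)=-b(n)$.

For $v,x,y\in T$ put $b_v(x,y)=b(\tau_v(x,y))$ if $v\notin\{x,y\}$, and $b_v(x,y)=0$ otherwise. Define
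\[
\beta(x,y,z)=\sum_{v\in T}\big(b_v(x,y)+b_v(y,z)+b_v(z,x)\big).
\]
If $v\notin[x,y]$, then $b_v(x,y)=0$ and $b_v(y,z)=b_v(x,z)=-b_v(z,x)$, so the term of $v$ vanishes. The same holds for the other two segments. Thus only the median of $x,y,z$ contributes, and
\[
\|\beta(x,y,z)\|\le3 .
\]
The function $\beta$ is $K$-invariant and vanishes when two arguments coincide. It satisfies the cocycle identity, because each term of the sum is a coboundary. With $o=o_0$, the formula
\[
\beta(g,g')=\beta(o,go,gg'o)
\]
therefore defines a normalized $2$-cocycle on $S$ with values in the abelian group $M$. It vanishes if $g'=g^{-1}$, and also if $g$ or $g'$ fixes $o$.

Let $S^H$ be the direct power, with elements $g=(g_h)_{h\in H}$. Let $E$ be the set $S^H\times M$ with the multiplication
\[
(g,a)(g',a')=\Big(gg',\ a+a'+\sum_{h\in H}h\,\beta(g_h,g'_h)\Big).
\]
This is a central extension of $S^H$ by $M$. The group $H$ acts on $E$ by automorphisms through $h(g,a)=(hg,ha)$, where $(hg)_{h'}=g_{h^{-1}h'}$.

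Define $\Phi\colon E\rtimes H\to M$ by $\Phi((g,a)h)=a$. Writing $\bar x$ for the image of $x$ in $H$, we have
\begin{equation}\label{quasi}
\|\Phi(xy)-\Phi(x)-\bar x\,\Phi(y)\|\le3|H|,\qquad \Phi(x^{-1})=-\bar x^{-1}\Phi(x).
\end{equation}
Let $\Phi_p$ be the composition of $\Phi$ with the projection onto the sum of those $M_n$ that are copies of $V_p$. It satisfies \eqref{quasi} as well.

\begin{lemma}\label{bounded}
Let $H_0\le H$, and suppose that $w$ is not active on $V_p$ regarded as an $H_0$-module. Then
\[
\|\Phi_p(x)\|\le3|H|\,(|w|+1)\,l\qquad\text{for all }x\in w[E\rtimes H_0]^l,
\]
where $|w|$ is the length of $w$.
\end{lemma}
\begin{proof}
Apply \eqref{quasi} to the letters of $w$ one at a time. It shows that $\Phi_p(w(x_1,\dots,x_k))$ differs from
\[
\sum_i\partial_iw(\bar x_1,\dots,\bar x_k)\,\Phi_p(x_i)
\]
by an element of norm at most $3|H||w|$. The displayed sum is zero by assumption. Now apply \eqref{quasi} to a product of $l$ values and inverses of values.
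\end{proof}

Identify $S$ with the factor of $S^H$ indexed by $1\in H$. Put $\tilde\rho=(\rho,0)$ and $\tilde\sigma=(\sigma,0)$.

\begin{lemma}\label{unbounded}
For every prime $p$, the function $\|\Phi_p\|$ is unbounded on the values at $(\tilde\rho,\tilde\sigma)$ of two-variable words with both exponent sums zero.
\end{lemma}
\begin{proof}
For $n\ge1$ the median of $o,\rho^no,\rho^{n+1}o$ is $o_1$, and
\[
\beta(\rho^n,\rho)=b(n)+b(1)-b(n+1).
\]
By induction, $\Phi(\tilde\rho^{\,n})=n\,b(1)-b(n)$. Since $\sigma$ fixes $o$, multiplying by $\tilde\sigma^{\pm1}$ on the right does not change $\Phi$.

Choose distinct $n_1,\dots,n_r>1$ such that each $M_{n_i}$ is a copy of $V_p$, and put
\[
y=\tilde\rho^{\,n_1}\tilde\sigma\,\tilde\rho^{\,n_2}\tilde\sigma\cdots\tilde\rho^{\,n_r}\tilde\sigma .
\]
For $1\le j<r$ let $g=\rho^{n_1}\sigma\cdots\rho^{n_j}\sigma$ and $g'=\rho^{n_{j+1}}\sigma$. Since $o\in D'$, \eqref{ping} gives $g^{-1}o\in\sigma^{-1}D$ and $g'o\in D$. So the median of $g^{-1}o,\,o,\,g'o$ is $o$, and
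\[
\beta(g,g')=\beta(g^{-1}o,o,g'o)=b(-1)\in M_1 .
\]
It follows that $\Phi(y)\in-b(n_1)-\dots-b(n_r)+M_1$, and so $\|\Phi_p(y)\|\ge r$.

Put $n=n_1+\dots+n_r$ and $x=y\,\tilde\rho^{\,-n}\tilde\sigma^{-r}$. Both exponent sums of $x$ are zero. Since $\|\Phi(\tilde\rho^{\,-n})\|\le2$ and $\|\beta\|\le3$, we get $\|\Phi_p(x)\|\ge r-5$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix a finite generating set of $S$ (Lemma~\ref{fg}). Let $G\le E$ be generated by all elements $(g,0)$ such that one coordinate of $g$ is one of these generators and the other coordinates are trivial. The group $G$ is finitely generated and $H$-invariant. Put
\[
Z=G\cap M,\qquad \widehat G=G\rtimes H.
\]
Then $Z$ is a central torsion subgroup of $G$ and a submodule of $M$. We have $G/Z=S^H$ and $\widehat G/Z=S^H\rtimes H$.

Let $w$ be a non-trivial word in $k$ variables. By Proposition~\ref{elliptic},
\[
(S')^H\subseteq w[S^H]^{36|H|}.
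\]
The quotients of $S^H$ and of $S^H\rtimes H$ by $(S')^H$ are finitely generated and virtually abelian. By (W1) and (W2), $w$ has finite width in both $G/Z$ and $\widehat G/Z$. This proves (3). The same inclusion shows that $G/w(G)Z$ is abelian. So $G/w(G)$ is nilpotent of class at most two, which proves (2).

The inclusion also shows that $\rho$ and $\sigma$ have preimages in $w(G)$. These differ from $\tilde\rho$ and $\tilde\sigma$ by central elements of $E$, and such a change does not affect the value of a word with zero exponent sums. By Lemma~\ref{unbounded},
\begin{equation}\label{unb}
\|\Phi_p\|\text{ is unbounded on }w(G)\text{ for every prime }p.
\end{equation}

If $w$ is proper, choose a prime $p$ dividing $e(w)$; any prime will do if $e(w)=0$. Then $w$ is not active on $V_p$ regarded as a module for the trivial group. By Lemma~\ref{bounded} with $H_0=1$ and by \eqref{unb}, $w$ has infinite width in $G$. This proves (1). For (4) there are two cases.

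\textbf{Case 1.} Suppose $w$ is not active on some $V_p$. By Lemma~\ref{bounded} with $H_0=H$, the function $\|\Phi_p\|$ is bounded on each set $w[\widehat G]^l$. By \eqref{unb} it is unbounded on $w(\widehat G)$. So $w$ has infinite width in $\widehat G$.

\textbf{Case 2.} Suppose $w$ is active on every $V_p$. For an $H$-module $V$, put
\[
V^w=\sum_{i=1}^k\ \sum_{\mathbf h\in H^k}\partial_iw(\mathbf h)V .
\]
This is a submodule, because $h\,\partial_iw(\mathbf h)\,h^{-1}=\partial_iw(h\mathbf hh^{-1})$. Hence $V_p^w=V_p$ for all $p$. As a submodule of $M$, the module $Z$ is a sum of copies of the $V_p$, and so $Z^w=Z$.

By \eqref{fox}, each element of $\partial_iw(\mathbf h)Z$ lies in $w[\widehat G]^2$. Thus $Z\subseteq w[\widehat G]^{2k|H|^k}$. Since $w$ has finite width in $\widehat G/Z$, it has finite width in $\widehat G$ by (W1).

The proof of Theorem~\ref{main} is complete.

\section{Proof of Theorem~\ref{criterion} and of the corollaries}

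\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose (a) fails. For each $p$ choose a simple module $V_p$ on which $w$ is active, and take $G$ from Theorem~\ref{main}. Then $w$ has finite width in $\widehat G=G\rtimes H$. The group $\widehat G/w(\widehat G)$ is finitely generated and virtually nilpotent, hence polycyclic-by-finite. So (b) fails.

Now suppose (a) holds for the prime $p$. Let $G$ and $\widehat G$ be as in (b), and assume that $w$ has finite width in $\widehat G$. We show that the proper word $v=x^p[y,z]$ has finite width in $G$, which is a contradiction.

Denote by ${}^*$ the ultrapower over a non-principal ultrafilter on $\mathbb N$. If a word $u$ has finite width in a group $\Gamma$, then $u(\Gamma)^*=u(\Gamma^*)$. Since $\widehat G^*/G^*\cong H$, the elementary abelian $p$-group
\[
A=G^*/v(G^*)
\]
is an $\F_pH$-module. Let $J$ be the radical of $\F_pH$, and put $\bar A=A/JA$. Let $Q$ be the quotient of $\widehat G^*$ by the preimage of $JA$. It is an extension of $\bar A$ by $H$, and is therefore locally finite.

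The module $\bar A$ is semisimple, so $w$ is not active on it. By \eqref{fox}, a value of $w$ in $Q$ depends only on the images of the arguments in $H$. So $w[Q]$ is finite, and hence so is $w(Q)$.

Put $R=G\cap w(\widehat G)$. We have $R^*\le w(\widehat G)^*=w(\widehat G^*)$, so the image $A_0$ of $R^*$ in $\bar A$ is finite. The group $\Gamma=G/R$ is polycyclic-by-finite. By (W2), $v(\Gamma^*)=v(\Gamma)^*$, and this subgroup has finite index in $\Gamma^*$. As $\bar A/A_0$ is an elementary abelian $p$-quotient of $\Gamma^*=G^*/R^*$, it is finite. Thus $\bar A$ is finite. Since $J$ is nilpotent, $A$ is a finitely generated $\F_pH$-module, so $A$ is finite too.

Suppose $v$ had infinite width in $G$. Then every non-negative integer is the $v$-length of some element of $v(G)$. Choose $g_{j,n}\in v(G)$ of $v$-length $jn$. For $i\ne j$, the element $g_{i,n}^{-1}g_{j,n}$ has $v$-length at least $n$. So the elements $(g_{j,n})_{n}$ of $G^*$, for $j=1,2,\dots$, are pairwise distinct modulo $v(G^*)$. This contradicts the finiteness of $A$.
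\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
(1) Choose a prime $q$ not dividing $|H|$. Let $V_q$ be a non-trivial simple $\F_qH$-module, and let $V_p$ be trivial for $p\ne q$. The word $x^q$ is active on $V_p$ for $p\ne q$. If $h\in H$ acts non-trivially on $V_q$, then $h-1$ acts as a non-zero semisimple operator. Hence
\[
1+h+\dots+h^{q-1}=(h-1)^{q-1}
\]
is non-zero on $V_q$, and $x^q$ is active on $V_q$ as well. Now apply Theorem~\ref{main}.

Let $H=\langle\theta\rangle$ have order two, and let $V_p=\F_p$ with $\theta$ acting as $-1$. A word $w$ is active on $V_2$ exactly when $e=e(w)$ is odd. Suppose this is so. There are integers $r_i$ with $w(x^{r_1},\dots,x^{r_k})=x^e$. In $V_p\rtimes H$ the element $(a\theta)^e=a\theta$ depends on $a\in V_p$. So by \eqref{fox} the word $w$ is active on every $V_p$, and Theorem~\ref{main} applies again.

(2) The Fox derivatives of $[x,y]$ are $1-xyx^{-1}$ and $x-[x,y]$. So $[x,y]$ is active exactly on the non-trivial modules. A non-trivial simple $\F_pH$-module exists if and only if $H$ is not a $p$-group. Since $\widehat G/\widehat G'$ is always a finitely generated abelian group, the claim follows from Theorem~\ref{criterion}.

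(3) By the theorem of Oates and Powell \cite{OP}, the variety generated by $H$ is defined by a single word $u$. This variety is locally finite. Let $w=[u,u']$, where $u'$ is a copy of $u$ in new variables. For every finitely generated group $\widehat G$, the quotient $\widehat G/w(\widehat G)$ is virtually abelian. For every $H$-module $V$, the values of $u$ in $V\rtimes H$ lie in $V$. So $w$ is a law of $V\rtimes H$, and by \eqref{fox} it is not active on $V$. By Theorem~\ref{criterion}, $w$ has infinite width in all the extensions considered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
Take $G$ from Theorem~\ref{main} with $H=1$, and let $l\geq1$ bound the commutator width of $G/Z$. Since $Z$ is central, $G$ satisfies the positive sentence
\[
\forall\,\mathbf x,\mathbf x'\ \ \exists\,\mathbf y,\mathbf y'\ \ \forall z\qquad
\Big[\prod_{i=1}^{l+1}[x_i,x_i']\cdot\Big(\prod_{i=1}^{l}[y_i,y_i']\Big)^{-1},\ z\Big]=1 .
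\]
A non-abelian free group has trivial centre and infinite commutator width \cite{Rhe}, so it does not satisfy this sentence.

Now let $w$ be a word of width $C$ in $G/Z$, and let $g\in w(G)$. For each $n\ge1$ write $g^n=uz$ with $u\in w[G]^C$ and $z\in Z$. If $m$ is a multiple of the order of $z$, then $g^{nm}=u^m\in w[G]^{Cm}$. So the stable $w$-length of $g$ is at most $C/n$ for every $n$, and hence is zero.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{homog}]
Let $\varphi\colon A\to A'$ be a turn-preserving bijection between non-empty finite median-closed sets, and let $x\notin A$. Since $T$ is countable, a back-and-forth argument reduces the lemma to extending $\varphi$ to such a bijection whose domain contains $x$. Let $m$ be the projection of $x$ to the convex hull of $A$.

Suppose first that $m\notin A$. Then $m$ lies strictly between two points $y,z\in A$ with $[y,z]\cap A=\{y,z\}$. By (T2) there is $m'$ with $\tau_{m'}(\varphi y,\varphi z)=\tau_m(y,z)$. It lies strictly between $\varphi y$ and $\varphi z$, so $m'\notin A'$.

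For $u\in A$, the median of $u,y,z$ is $y$ or $z$. Accordingly $\lambda_m(u)$ equals $\lambda_m(y)$ or $\lambda_m(z)$. Also $\lambda_u(m)=\lambda_u(y)$ for $u\in A\setminus\{y\}$, and $\lambda_y(m)=\lambda_y(z)$. The same relations hold for $m'$ and $A'$. Hence $m\mapsto m'$ extends $\varphi$ to a turn-preserving bijection of median-closed sets. If $x=m$, we are done.

We may now assume that $m\in A$ and $x\ne m$. Then the branch $B(m,x)$ misses $A$. By (T1), choose $x'\neq\varphi m$ with
\[
\tau_{\varphi m}(\varphi y,x')=\tau_m(y,x)
\]
for one, and hence for every, $y\in A\setminus\{m\}$. If $A=\{m\}$, any $x'\ne\varphi m$ will do. The branch $B(\varphi m,x')$ misses $A'$.

All turns at $x$ between points of $A$ are zero, and $\lambda_u(x)=\lambda_u(m)$ for $u\in A\setminus\{m\}$. The same holds for $x'$ and $A'$. So $x\mapsto x'$ gives the required extension.
\end{proof}

\end{document}
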